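# Inducibility of Turán graphs: a short proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster determined the inducibility of the Turán graph $T(s,r)$ in $K_k$-free graphs for $s\le 3r+1$. Liu, Ma and Zhu later removed the restriction on $s$. We give a short, self-contained proof that treats all $s$ at once and includes uniqueness among all graphons. It rests on one observation: when two parts of a complete multipartite graphon have fixed total size, the density of a Turán graph is a convex function of the *square* of the difference of their sizes. The same argument, run with binomial coefficients, gives an exact result for every number of vertices.

## 1. The theorem

Let $T(s,r)$ be the complete $r$-partite graph on $s$ vertices whose part sizes differ by at most one. Let $N(H,G)$ be the number of induced copies of $H$ in $G$, and put $d(H,G)=N(H,G)/\binom{|G|}{|H|}$. The *inducibility* $i_k(H)$ is the limit, as $n\to\infty$, of the maximum of $d(H,G)$ over $K_k$-free graphs $G$ on $n$ vertices. We allow $k=\infty$, meaning that nothing is forbidden, and write $i(H)=i_\infty(H)$.

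A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The random graph $G(n,W)$ is obtained by choosing $n$ independent uniform points and joining each pair $x,y$ independently with probability $W(x,y)$. Let $d(H,W)$ be the probability that $G(|H|,W)\cong H$. We call $W$ *$K_k$-free* if $d(K_k,W)=0$.

Let $W_m$ be the balanced complete $m$-partite graphon. We write $W\cong W_m$ if $[0,1]$ splits into $m$ sets of measure $1/m$ such that, almost everywhere, $W=0$ inside the sets and $W=1$ between them.

Throughout, fix $2\le r<s$ and $r<k\le\infty$. Put $F=T(s,r)$ and write $s=pr+q$ with $0\le q<r$. Partitioning $s$ points into the parts of $F$, and assigning these to distinct parts of $W_m$, gives

$$
g(m):=d(F,W_m)=\frac{s!}{q!\,(r-q)!\,(p!)^r(p+1)^q}\cdot\frac{m(m-1)\cdots(m-r+1)}{m^s}.
$$

Let $t$ be the largest integer $m>r$ with $\frac{m}{m-r}\left(1-\frac1m\right)^s>1$, or let $t=r$ if there is none. Put $\ell=\min\{k-1,t\}$.

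**Theorem 1.** *We have $i_k(F)=g(\ell)$, and in particular $i(F)=g(t)$. Every $K_k$-free graphon $W$ satisfies $d(F,W)\le g(\ell)$, with equality if and only if $W\cong W_\ell$.*

### Previous results

Turán graphs with large parts were studied by Brown and Sidorenko [4] and by Bollobás, Egawa, Harris and Jin [3]. Liu, Mubayi and Reiher [7] determined $i(F)$ for $s=r+1$.

For $s\le 3r+1$, Theorem 1 is Yuster's main theorem on Turán graphs [13, Theorem 1.6]. His proof moves weight between two parts and counts the critical points of the resulting polynomial, in four cases. It needs that polynomial to have degree at most six, which causes the restriction on $s$. Uniqueness is argued there among complete multipartite graphons.

The best previous result is due to Liu, Ma and Zhu [6]. They determined $i_k(F)$ for all $s$. For $k=\infty$ they also proved that $T(n,t)$ is the unique extremal graph for large $n$, confirming a conjecture from [3], and they found the exact maximum for every $n$ when $r\mid s$.

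Their proof works in an infinite-dimensional space of multipartite limits and treats $s<2r$ and $s\ge 2r$ separately. The second case rests on what they call a "quite nontrivial inequality". Uniqueness of the extremal graph uses the stability framework of [8]. They also prove perfect stability and cover a wider class of "almost balanced" graphs. Neither extension is claimed here.

### What is new

The proof below makes two simplifications.

1. **One convexity argument handles every $s$.** It needs only the binomial theorem. For Turán graphs it replaces the case analyses of [13] and [6] and the inequality of [6].
2. **The same argument gives uniqueness.** It still works when a clique density is added with either sign. This forces an extremal graphon to have the clique densities of $W_\ell$, so no multipartite limit space or stability theorem is needed.

Section 2 is the complete proof of Theorem 1. Section 3 is an optional supplement. It shows that a Turán graph is extremal for *every* $n$ and $k$, and that $T(n,\ell)$ is the only extremal graph for large $n$. This reproves the conjecture from [3] and, to my knowledge, is new in this generality.

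### Sources of the ideas

Choosing a maximiser of smallest support is the device of Motzkin and Straus [9]. The first step of Lemma 2 is Zykov symmetrisation [14], as used in [4]. Carrying clique counts with arbitrary signs goes back to Bollobás [2] and to Schelp and Thomason [11].

The product of two part sizes has been used as a variable when the dependence on it is affine (cliques in [2], and $s=r+1$ in [1, Lemma 9]) or quadratic ($s<2r$ in [6]). The coprimality remark in §2.2 is also in [6].

The underlying polynomial problem appears in statistics as *pattern maximum likelihood*. I recall that uniformity of the maximiser for nearly equal multiplicities is treated in that literature (see [10]). I have not checked that treatment and do not use it.

## 2. Proof of Theorem 1

### 2.1 The convexity lemma

A *weighting* $w$ of a finite graph $G$ is a probability distribution on its vertices. Draw $|H|$ independent samples from $w$, and join two samples when they land on adjacent vertices. In particular, samples on the same vertex are not joined. Let $d(H,w)$ be the probability that the resulting graph is isomorphic to $H$. If $w$ is uniform on an $m$-clique, then $d(H,w)=d(H,W_m)$. Also,

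$$
d(K_j,w)=j!\sum_{K}\prod_{v\in K}w(v),\tag{1}
$$

where $K$ runs over the $j$-cliques of $G$.

**Lemma 2.** *For every graph $G$, integer $j\ge2$ and real number $c$, the function $\Phi(w)=d(F,w)+c\,d(K_j,w)$ attains its maximum at the uniform weighting of some clique.*

*Proof.* Choose a maximiser with smallest support. If the support is a single vertex we are done, so let $u,v$ be any two vertices in it. Keep all other weights fixed, and divide the total weight of $u$ and $v$ between them in proportions $x$ and $y=1-x$. By minimality of the support,

$$
\Phi\text{ is strictly below its maximum when }x\in\{0,1\}.\tag{2}
$$

Condition on which of the $s$ samples land in $\{u,v\}$ and on where all the others land. The distribution of this information does not depend on $x$. So $d(F,w)$ is an average, with fixed coefficients, of the conditional probabilities $f$ of obtaining $F$.

Suppose $a$ samples land in $\{u,v\}$. They choose $u$ or $v$ independently, with probabilities $x$ and $y$. If $a=0$ then $f$ is constant, so assume $a\ge1$.

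*Step 1: $u$ and $v$ are adjacent.* Suppose not. If $u$ and $v$ have the same neighbours among the other samples, then $f$ is constant. Otherwise $F$ can arise only if all $a$ samples make the same choice, because non-adjacent vertices of $F$ have equal neighbourhoods. In that case $f=\alpha x^a+\beta y^a$ with $\alpha,\beta\in\{0,1\}$.

Thus $d(F,w)$ is convex in $x$. No clique contains both $u$ and $v$, so (1) is affine in $x$. Hence $\Phi$ is convex in $x$, contradicting (2). The support is therefore a clique.

*Step 2: $u$ and $v$ have equal weight.* Since the support is a clique, the sampled graph is complete multipartite, with one part for each vertex that is hit. Unless $f$ is identically zero, the other samples thus form all but one or two of the parts of $F$.

If one part is missing, then $f=x^a+y^a$. If two are missing, their sizes differ by at most one, so
$$f=\binom ab(xy)^b,\qquad b=\lfloor a/2\rfloor.$$
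For odd $a$ this uses $x^{b+1}y^b+x^by^{b+1}=(xy)^b$.

Now put $z=(x-y)^2$, so that $\{x,y\}=\{(1\pm\sqrt z)/2\}$. Then

$$
x^a+y^a=2^{1-a}\sum_{i\ge0}\binom a{2i}z^i
\qquad\text{and}\qquad
(xy)^b=4^{-b}(1-z)^b .
$$

Both are convex in $z\in[0,1]$. The sum (1) has the form $A+Bxy$, so it is affine in $z$. Hence $\Phi$ is a convex function of $z$. By (2), for every $z>0$,
$$\Phi(z)\le(1-z)\Phi(0)+z\,\Phi(1)<\max\Phi .$$
So the maximiser has $z=0$, as required. ∎

### 2.2 The number of parts

We have $g(m)=0$ for $m<r$, and $g(m)\to0$ as $m\to\infty$. For $m\ge r$,

$$
\log g(m)=\text{const}+(s-r)\log\frac1m+\sum_{i=1}^{r-1}\log\Big(1-\frac im\Big)
$$

is a concave function of $1/m$, so $g$ is unimodal. For $m>r$, the ratio

$$
\frac{g(m)}{g(m-1)}=\frac m{m-r}\Big(1-\frac1m\Big)^s=\frac{(m-1)^s}{(m-r)\,m^{s-1}}
$$

is never $1$, since $m$ divides the denominator and is coprime to the numerator. Hence $g$ increases strictly from $r$ to $t$ and decreases strictly afterwards. In particular, there is $\gamma>0$ such that

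$$
g(m)\le g(\ell)-\gamma\qquad\text{whenever }1\le m<k\text{ and }m\ne\ell.\tag{3}
$$

### 2.3 The upper bound

Apply Lemma 2 to a $K_k$-free graph $G$, with $c=\pm\gamma$. The maximum of $\Phi$ equals $g(m)+c\,d(K_j,W_m)$ for some $m<k$. Densities lie in $[0,1]$, so by (3) this is at most $g(\ell)+c\,d(K_j,W_\ell)$. Thus every weighting $w$ of $G$ satisfies

$$
d(F,w)\pm\gamma\big(d(K_j,w)-d(K_j,W_\ell)\big)\le g(\ell)\tag{4}
$$

for both signs.

For the uniform weighting of an $n$-vertex graph, $d(H,w)=d(H,G)+O_H(1/n)$. So (4) gives $i_k(F)\le g(\ell)$, and the graphs $T(n,\ell)$ give equality.

If $W$ is a $K_k$-free graphon, then $G(n,W)$ is almost surely $K_k$-free, and $\mathbb E\,d(H,G(n,W))=d(H,W)$ for $n\ge|H|$. Apply (4) to the uniform weighting of $G(n,W)$, take expectations and let $n\to\infty$. We obtain, for every $j\ge2$,

$$
d(F,W)+\gamma\,\big|d(K_j,W)-d(K_j,W_\ell)\big|\le g(\ell).\tag{5}
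$$

### 2.4 Uniqueness

Suppose $d(F,W)=g(\ell)$. By (5), $W$ has the same edge density $\rho=1-1/\ell$ and the same triangle density $\rho(2\rho-1)$ as $W_\ell$. This is the equality case of Goodman's triangle bound [5]. We include the standard argument that it forces $W\cong W_\ell$.

Put $U=1-W$ and $D(x)=\int W(x,y)\,dy$. Expanding the products gives

$$
\iiint W(x,y)\,U(x,z)\,U(y,z)\,dx\,dy\,dz+2\int\big(D(x)-\rho\big)^2dx
=d(K_3,W)-\rho(2\rho-1)=0 .
$$

Both terms on the left are non-negative, so both vanish. The second gives $\int U(x,y)\,dy=1/\ell$ for almost every $x$. Hence, for almost every $z$, the set $A_z=\{x:U(x,z)>0\}$ has measure at least $1/\ell$. By the first term, for almost every $z$ we also have $U=1$ almost everywhere on $A_z\times A_z$.

Since almost every row of $U$ has integral $1/\ell$, such a set $A_z$ has measure exactly $1/\ell$, and $U=0$ almost everywhere between $A_z$ and its complement. Remove $A_z$ and repeat inside the complement. After $\ell$ steps we have a partition showing $W\cong W_\ell$. This proves Theorem 1. ∎

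## 3. Supplement: the exact result

**Theorem 3.** *Among $K_k$-free graphs $G$ on $n$ vertices:*

*(a) for every $n$, the maximum of $N(F,G)$ is attained by a Turán graph $T(n,m)$ with $m<k$;*

*(b) for all sufficiently large $n$, it is attained only by $T(n,\ell)$.*

We need the discrete form of the two convexity facts in Step 2. A function on a finite set of reals is called convex if its successive slopes are non-decreasing.

**Lemma 4.** *Let $x,y$ range over non-negative integers with a fixed sum $h$, and let $a,b\ge1$. Then $\binom xa+\binom ya$ and $\binom xb\binom yb$ are convex functions of $xy$.*

*Proof.* The first function is constant if $a=1$, so let $a\ge2$. For $x\ge y\ge1$, the move $(x,y)\to(x+1,y-1)$ lowers $xy$ by $x-y+1$ and raises the function by

$$
\binom{x}{a-1}-\binom{y-1}{a-1}=\sum_{i=y-1}^{x-1}\binom i{a-2}.
$$

So the slope is minus the mean of the convex sequence $\binom i{a-2}$ over an interval with fixed centre $h/2-1$. As $xy$ grows the interval shrinks, and this mean cannot increase. Hence the slopes are non-decreasing.

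For the second function, $(x-i)(y-i)=xy-i(h-i)$ gives

$$
(b!)^2\binom xb\binom yb=\prod_{i=0}^{b-1}\max\{xy-i(h-i),\,0\},
$$

where both sides vanish if $\min\{x,y\}<b$. A product of non-negative, non-decreasing convex functions is convex. ∎

*Proof of Theorem 3.* We first show that, for any $j\ge 2$ and real $c$, the function $\Phi(G)=N(F,G)+cN(K_j,G)$ is maximised over $K_k$-free $n$-vertex graphs by a Turán graph. Taking $c=0$ then gives (a).

Call two vertices *twins* if they have the same neighbourhood, and choose a maximiser $G$ with the fewest twin classes. Take any two classes, of total size $h$, and change their sizes to $x$ and $y=h-x$. The graph stays $K_k$-free. When $xy=0$ it has fewer twin classes, so $\Phi$ is strictly below its maximum. Group the copies of $F$ according to their vertices outside the two classes.

Suppose the two classes are not joined. As in Step 1, the size of each group is constant or equals $\alpha\binom xa+\beta\binom ya$ with $\alpha,\beta\in\{0,1\}$. The number of $j$-cliques is affine in $x$. So $\Phi$ is convex in $x$, a contradiction. Hence $G$ is complete multipartite.

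As in Step 2, the size of each group is now constant or is one of

$$
\binom xa+\binom ya,\qquad \binom xb\binom yb,\qquad
\binom x{b+1}\binom yb+\binom xb\binom y{b+1}=\frac{h-2b}{b+1}\binom xb\binom yb .
$$

The last is identically zero if $h\le2b$. By Lemma 4, all three are convex in $xy$, while the number of $j$-cliques is affine in $xy$. So $\Phi$ is convex in $xy$ and is not maximal at $xy=0$. It can therefore be maximal only at the largest value of $xy$, where $|x-y|\le1$. Thus $G$ is a Turán graph.

For (b), put $T=T(n,\ell)$. For each fixed $m$ we have $d(F,T(n,m))\to g(m)$. Also $d(F,T(n,m))\le\binom s2/m$, because $F$ has a non-edge and at most a fraction $1/m$ of the pairs in $T(n,m)$ are non-edges. So (3) gives, for all large $n$,

$$
d(F,T(n,m))\le d(F,T)-\gamma/2\qquad\text{whenever } m<k,\ m\le n,\ m\ne\ell .
$$

Apply the first part of the proof with $c=\pm\frac\gamma2\binom ns/\binom nj$, where $j\in\{2,\ell+1\}$. Exactly as in §2.3, every $K_k$-free graph $G$ on $n$ vertices satisfies

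$$
d(F,G)+\frac\gamma2\,\big|d(K_j,G)-d(K_j,T)\big|\le d(F,T).
$$

An extremal $G$ therefore has as many edges as $T$ and contains no $K_{\ell+1}$. Turán's theorem [12] states that $T(n,\ell)$ is the unique $K_{\ell+1}$-free graph on $n$ vertices with the maximum number of edges. Hence $G\cong T$. ∎

## References

1. J. Balogh, B. Lidický and H. Luo, *Local maximum of inducibility profiles*, arXiv:2605.15021 (2026).
2. B. Bollobás, *On complete subgraphs of different orders*, Math. Proc. Cambridge Philos. Soc. 79 (1976), 19–24.
3. B. Bollobás, Y. Egawa, A. Harris and G. Jin, *The maximal number of induced $r$-partite subgraphs*, Graphs Combin. 11 (1995), 1–19.
4. J. I. Brown and A. Sidorenko, *The inducibility of complete bipartite graphs*, J. Graph Theory 18 (1994), 629–645.
5. A. W. Goodman, *On sets of acquaintances and strangers at any party*, Amer. Math. Monthly 66 (1959), 778–783.
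6. X. Liu, J. Ma and T. Zhu, *The inducibility of Turán graphs*, arXiv:2601.10548 (2026).
7. X. Liu, D. Mubayi and C. Reiher, *The feasible region of induced graphs*, J. Combin. Theory Ser. B 158 (2023), 105–135.
8. H. Liu, O. Pikhurko, M. Sharifzadeh and K. Staden, *Stability from graph symmetrisation arguments with applications to inducibility*, J. London Math. Soc. 108 (2023), 1121–1162.
9. T. S. Motzkin and E. G. Straus, *Maxima for graphs and a new proof of a theorem of Turán*, Canad. J. Math. 17 (1965), 533–540.
10. S. Pan, *On the theory and application of pattern maximum likelihood*, PhD thesis, University of California, San Diego (2012).
11. R. H. Schelp and A. Thomason, *A remark on the number of complete and empty subgraphs*, Combin. Probab. Comput. 7 (1998), 217–219.
12. P. Turán, *On an extremal problem in graph theory*, Mat. Fiz. Lapok 48 (1941), 436–452.
13. R. Yuster, *Inducibility in $H$-free graphs and inducibility of Turán graphs*, arXiv preprint (December 2025).
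14. A. A. Zykov, *On some properties of linear complexes*, Mat. Sbornik 24(66) (1949), 163–188.
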